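# The optimal constant in the Shi–Tam hyperbolic quasi-local mass theorem, and counterexamples to their conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi and Tam proved that $\int_\Sigma (H_0-H)(x_1,x_2,x_3,\alpha t)$ is future causal for an explicit constant $\alpha>1$, and conjectured that $\alpha=1$ works. We find the optimal constant in every dimension $n\ge3$. The conjecture is false: in dimension three it fails for every boundary metric of area greater than $16\pi/5$, including round ones. On the other hand, we prove it whenever the reference hypersurface satisfies $\sigma_2/\sigma_1\ge1$, and this threshold cannot be lowered.

## 1. Introduction

We normalize the reference curvature to $-1$; curvature $-\kappa^2$ follows by scaling. Let $n\ge3$. Write vectors of $\mathbb R^{n,1}$ as $Y=(Y',Y^0)$, with $\langle Y,Y\rangle=|Y'|^2-(Y^0)^2$. Let $(\mathbb H^n,b)$ be the upper unit hyperboloid, $X$ its position vector, and $o=(0,1)$.

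A *convex body* is a compact convex domain $D\subset\mathbb H^n$ whose boundary $\Sigma$ is smooth and has positive definite second fundamental form $A$. Let $\gamma$, $d\mu$ and $\nu$ be the metric, area element and outward unit normal of $\Sigma$. In terms of the principal curvatures $\lambda_i$, put
$$H_0=\sigma_1=\sum_i\lambda_i,\qquad \sigma_2=\sum_{i<j}\lambda_i\lambda_j,\qquad q=\frac{\sigma_2}{H_0}.$$

A *fill-in* of $\Sigma$ is a compact connected spin manifold $(\Omega^n,g)$ with $\mathrm{Scal}_g\ge-n(n-1)$, whose boundary is identified isometrically with $(\Sigma,\gamma)$ and has mean curvature $H>0$. Define
$$\mathbf m=(\mathbf m',m^0)=\int_\Sigma(H_0-H)X\,d\mu,\qquad \mathbf m_\alpha=(\mathbf m',\alpha m^0).$$

For $n=3$, spin means orientable. By Pogorelov's embedding theorem, the surfaces $(\Sigma,\gamma)$ are then exactly the spheres with Gauss curvature $K>-1$, and $q=(K+1)/H_0$. This is the setting of [ST2].

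### Known results

Wang and Yau [WY] proved a positivity theorem in which $X$ is replaced by a non-explicit weight solving a backward parabolic equation; see [Hu] for an extension. The best results I know for explicit weights are the following. Both are used below.

**Theorem A** (Shi–Tam [ST2] for $n=3$; Kwong [K] for $n\ge4$). *If $B_o(R_1)\subset D\subset B_o(R_2)$, then $\mathbf m_\alpha$ is future causal or zero for*
$$\alpha=\coth R_1+\frac1{\sinh R_1}\Big(\frac{\sinh^2R_2}{\sinh^2R_1}-1\Big)^{1/2}.\tag{1.1}$$
*In particular, $\int_\Sigma(H_0-H)\cosh d(p,\cdot)\,d\mu\ge0$ for every interior point $p$ of $D$.*

Kwong also assumes that the embedding of $\Sigma$ is unique. For $n\ge4$ this follows from the Beez–Killing theorem, since $A$ has rank at least three.

**Theorem B** (Hijazi–Montiel–Raulot [HMR]). *The vector $\int_\Sigma H^{-1}(H_0^2-H^2)X\,d\mu$ is future timelike or zero. If it is zero, in particular if $H\equiv H_0$, then $\Omega$ is isometric to $D$.*

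Shi and Tam conjectured that Theorem A holds with $\alpha=1$, that is, for $\mathbf m$ itself. The conjecture is restated for all dimensions in [K] and [HMR]. To my knowledge it has remained open.

### New results

For $R>0$ and $c\ge0$ put
$$\alpha(R,c)=\frac{\cosh R+c\sinh R}{\sinh R+c\cosh R}.$$

**Theorem 1 (the optimal constant).** *Let $R_1>0$ and $0\le c\le1$.*

*(a) Suppose $B_o(R_1)\subset D$ and $q\ge c$ on $\Sigma$. For every $\alpha\ge\alpha(R_1,c)$ and every fill-in, $\mathbf m_\alpha$ is future timelike unless $H\equiv H_0$ and $\Omega$ is isometric to $D$.*

*(b) Suppose $c<\frac{n-2}2\coth R_1$, $R_2>R_1$ and $0<\alpha<\alpha(R_1,c)$. Then there is a convex body with $B_o(R_1)\subset D\subset B_o(R_2)$ and $q>c$, and a fill-in diffeomorphic to a ball, for which $\mathbf m_\alpha$ is spacelike.*

The hypotheses of (a) force $c\le\frac{n-2}2\coth R_1$, as one sees at a point of $\Sigma$ nearest to $o$. So the restriction on $c$ in (b) omits only this endpoint.

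The constant $\alpha(R_1,c)$ does not depend on $R_2$, is at most $\min\{\coth R_1,1/c\}$, and equals $1$ when $c=1$. Since $\min q>0$, Theorem 1 strictly improves (1.1) for every convex body.

Taking $c=0$ shows that the best constant depending only on $R_1<R_2$ is exactly $\coth R_1$. That $\coth R_1$ suffices can also be deduced from Theorem A by moving $p$. The new content is its optimality and all the cases $c>0$.

Theorem 1 follows from a two-sided criterion for an individual hypersurface. For $\zeta\in\mathbb R^{n,1}$ put
$$V=-\langle X,\zeta\rangle,\qquad V_\nu=\partial_\nu V=-\langle\nu,\zeta\rangle,\qquad m_\zeta=-\langle\mathbf m,\zeta\rangle=\int_\Sigma V(H_0-H)\,d\mu .$$

**Theorem 2.** *Let $D$ be a convex body.*

*(a) Suppose $\zeta\neq0$ is future causal and $qV+V_\nu\ge0$ on $\Sigma$. Then $m_\zeta\ge0$ for every fill-in. Equality implies that $H\equiv H_0$ and $\Omega$ is isometric to $D$.*

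*(b) Let $\zeta$ be arbitrary. Suppose that at some point of $\Sigma$,*
$$\tfrac43\,qV+V_\nu<0\qquad\text{or}\qquad(H_0-\lambda_{\max})V+V_\nu<0 .$$
*Then some fill-in diffeomorphic to a ball has $m_\zeta<0$.*

Say that the conjecture *holds for $\Sigma$* if $\mathbf m$ is future timelike or zero for every fill-in. Say that it *fails for $\Sigma$* if $\mathbf m$ is spacelike for some fill-in.

**Corollary 3.** *The conjecture holds for $\Sigma$ if $\min q\ge1$. It fails for $\Sigma$ if $\min q<3/4$ or $\min(H_0-\lambda_{\max})<1$. In particular:*

1. *For $n=3$, it fails whenever $K<5/4$ somewhere, and hence whenever $\Sigma$ has area greater than $16\pi/5$. It holds for round spheres with $K\ge3$.*
2. *For $n\ge4$, it holds whenever all $\lambda_i\ge1$, and hence for all round spheres. It fails for some other convex hypersurfaces.*

Some individual hypersurfaces with $3/4\le\min q<1$ are left undecided, for example round $2$-spheres with $5/4\le K<3$.

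To prove Theorem 2(a), we replace the distance foliation of [WY, ST2, K] by a foliation adapted to $\zeta$. To prove Theorem 2(b), we put a wrinkle of width $\varepsilon$ and height $\varepsilon^2$ in $\Sigma$, restore the boundary metric and the scalar curvature bound, and compute $\mathbf m$ to leading order.

## 2. Two tools

Throughout, put
$$Q=\sigma_2V+H_0V_\nu=H_0(qV+V_\nu).$$
Since $\nabla^2V=Vb$, on any hypersurface we have
$$\Delta_\Sigma V=(n-1)V-H_0V_\nu.\tag{2.1}$$

### Conformal correction

Put $a=4(n-1)/(n-2)$.

**Lemma 4.** *Let $(M^n,g)$ be compact with boundary, and let $E\le\mathrm{Scal}_g+n(n-1)$ be smooth. Suppose $\|E\|_{L^{n/2}}$ is small in terms of the Sobolev constant of $W^{1,2}_0(M,g)$. Then*
$$a(\Delta w-nw)=E(1+w),\qquad w|_{\partial M}=0\tag{2.2}$$
*has a smooth solution satisfying*
$$\|w\|_{W^{1,2}}+\|w\|_{L^{2n/(n-2)}}\le C\|E\|_{L^{2n/(n+2)}},\tag{2.3}$$
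*where $C$ depends only on $n$ and the Sobolev constant. If $E\le0$, then $w\ge0$.*

*If $w>-1$, the metric $\tilde g=(1+w)^{4/(n-2)}g$ has $\mathrm{Scal}_{\tilde g}\ge-n(n-1)$. It induces the same boundary metric as $g$, and its boundary mean curvature is $H_g+\frac a2\partial_\nu w$.*

*Proof.* By the Hölder and Sobolev inequalities, $L=a(-\Delta+n)+E$ is coercive on $W_0^{1,2}$. Equation (2.2) reads $Lw=-E$, which gives existence and (2.3). If $E\le0$, testing with the negative part of $w$ gives $w\ge0$.

Put $s=\frac{n+2}{n-2}$. The conformal change formula and the inequality $(1+w)^s\ge1+sw$ give
$$(1+w)^s\big(\mathrm{Scal}_{\tilde g}+n(n-1)\big)\ge-anw+n(n-1)\big((1+w)^s-1-w\big)\ge0 .$$
The boundary statements are the usual conformal change formulas. ∎

### Quasi-spherical collars

An *expanding family* is a smooth family $\{\Sigma_t\}_{0\le t\le1}$ of boundaries of convex bodies with outward normal speed $\phi>0$. We parametrize it by the normal flow.

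The next lemma uses the quasi-spherical construction of Bartnik [B] and Shi–Tam [ST1], which was extended to general foliations in [EMW]. The monotonicity formula (2.7) is due to Lu and Miao [LM, Proposition 2.2]. We include the derivation.

**Lemma 5.** *Let $\{\Sigma_t\}$ be an expanding family, and suppose $m_\zeta\ge0$ for all fill-ins of $\Sigma_1$. Then for every fill-in $\Omega$ of $\Sigma_0$ there is a smooth $u>0$ on $\Sigma\times[0,1]$ with $u(\cdot,0)=H_0/H$ and*
$$m_\zeta(\Omega)\ge\int_0^1\!\!\int_{\Sigma_t}\phi\,\frac{(u-1)^2}{u}\,Q\,d\mu\,dt.\tag{2.4}$$

*Proof.* Write $b=\phi^2dt^2+\gamma_t$ and consider $g_u=u^2\phi^2dt^2+\gamma_t$. Its leaves have second fundamental form $A/u$ and scalar curvature $2\sigma_2-(n-1)(n-2)$. The variation formula for mean curvature and the Gauss equation give
$$\partial_t\Big(\frac{H_0}u\,d\mu\Big)=\Big[(n-1-\Delta)(u\phi)+(u+u^{-1})\phi\sigma_2-\frac{u\phi}2\big(\mathrm{Scal}_{g_u}+n(n-1)\big)\Big]d\mu,\tag{2.5}$$
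where $\Delta=\Delta_{\gamma_t}$. For $u=1$ this is
$$\partial_t(H_0\,d\mu)=\big[(n-1-\Delta)\phi+2\phi\sigma_2\big]d\mu.\tag{2.6}$$

By (2.5), the condition $\mathrm{Scal}_{g_u}=-n(n-1)$ is an equation for $N=u\phi$ of the form
$$\phi H_0\,\partial_tN=N^2\Delta N-(n-1+\sigma_2)N^3+\ell N,$$
where the smooth function $\ell$ depends only on the family. Prescribe $N=\phi H_0/H$ at $t=0$.

At a spatial maximum, $\partial_tN\le CN$, so $N$ is bounded above. At a spatial minimum we then have $\partial_tN\ge-C'N$, so $N$ is bounded away from zero. The equation is therefore uniformly parabolic. The Krylov–Safonov and Schauder estimates give a smooth positive solution on $[0,1]$.

Subtracting (2.5) from (2.6) gives
$$\partial_t\big(H_0(1-u^{-1})\,d\mu\big)=\Big[(\Delta-n+1)\big((u-1)\phi\big)-\phi\sigma_2\frac{(u-1)^2}u\Big]d\mu .$$
Multiply by $V$ and integrate by parts. Using (2.1) and $\partial_tV=\phi V_\nu$, we obtain
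$$\frac d{dt}\int_{\Sigma_t}VH_0(1-u^{-1})\,d\mu=-\int_{\Sigma_t}\phi\,\frac{(u-1)^2}u\,Q\,d\mu.\tag{2.7}$$
It remains to show that $\int_{\Sigma_1}VH_0(1-u^{-1})\,d\mu\ge0$.

Attach $(\Sigma\times[0,1],g_u)$ to $\Omega$. The result is diffeomorphic to $\Omega$, and the induced metrics and mean curvatures agree along the seam. Miao's smoothing [M, §3] gives metrics $g_\delta$, which we may take smooth, with three properties:

- they converge uniformly to the glued metric;
- they equal it outside a $\delta$-neighbourhood of the seam;
- their scalar curvatures are bounded below uniformly in $\delta$.

Choose smooth $E_\delta$, supported in the $2\delta$-neighbourhood, with $-C\le E_\delta\le\min\{0,\mathrm{Scal}_{g_\delta}+n(n-1)\}$. Lemma 4 gives solutions $w_\delta\ge0$ tending to $0$ in $W^{1,2}$.

Near $\Sigma_1$ the metric is independent of $\delta$ and $\Delta w_\delta=nw_\delta$. Boundary estimates then give $\partial_\nu w_\delta\to0$ uniformly. For small $\delta$, the conformally changed metrics are thus fill-ins of $\Sigma_1$, and their mean curvatures converge to $H_0/u$. Apply the hypothesis to them and let $\delta\to0$. ∎

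Formula (2.6) holds for any family of closed hypersurfaces of $\mathbb H^n$, with $\phi$ of either sign. Together with (2.1) it gives
$$\frac d{dt}\int_{\Sigma_t}VH_0\,d\mu=2\int_{\Sigma_t}\phi\,Q\,d\mu.\tag{2.8}$$

## 3. Proof of Theorem 2(a)

For positive definite forms $S,G$ on an $(n-1)$-dimensional space, let $q(S;G)$ be $\sigma_2/\sigma_1$ evaluated on the eigenvalues of $G^{-1}S$. On the positive cone,
$$\sigma_1^2\,\frac{\partial(\sigma_2/\sigma_1)}{\partial\lambda_i}=\Big(\sum_{j\ne i}\lambda_j\Big)^2-\sum_{\substack{j<k\\ j,k\ne i}}\lambda_j\lambda_k>0 .$$
By the min–max principle, $q(S;G)$ is nondecreasing in $S$ and nonincreasing in $G$.

**Lemma 6.** *Let $\zeta=p\in\mathbb H^n$, and suppose $Q\ge0$ on $\Sigma$. There is an expanding family with $\Sigma_0=\Sigma$ such that $Q>0$ on $\Sigma_t$ for $t>0$, and $p$ lies strictly inside $\Sigma_1$.*

*Proof.* Use the Klein model centred at $p$:
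$$X=\frac{(y,1)}{\sqrt{1-|y|^2}},\qquad V=\frac1{\sqrt{1-|y|^2}},\qquad |y|<1 .$$
Then $D$ is a smooth Euclidean convex body with positive principal curvatures. Let $h:S^{n-1}\to(-1,1)$ be its support function, and put $P=\nabla^2h+hI>0$.

The point of $\Sigma$ with Euclidean normal $\omega$ is $y=h\omega+\nabla h$, and $dy=P\,d\omega$. The hyperbolic unit normal there is $\nu=(\omega,h)/\sqrt{1-h^2}$. As forms on the tangent plane $\omega^\perp$,
$$\gamma=V^2G,\qquad G=I+\frac{\nabla h\otimes\nabla h}{1-h^2-|\nabla h|^2},\qquad A=\langle dX,d\nu\rangle=\frac{V}{\sqrt{1-h^2}}\,P^{-1}.$$
Since $V_\nu=h/\sqrt{1-h^2}$, it follows that
$$qV+V_\nu=\frac{q(P^{-1};G)+h}{\sqrt{1-h^2}}.\tag{3.1}$$

Choose $\delta>0$ with $P\ge\delta I$ and $\max|h|+\delta<1$. Choose a smooth, positive, convex, nonincreasing function $\beta$ on $\mathbb R$ with $\beta(s)=\delta-s$ for $s\le0$. Then $-1\le\beta'\le0$ and $\beta(s)-s\beta'(s)>0$. Set
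$$h_t=h+t\beta(h),\qquad0\le t\le1 .$$
We have $h_t<1$ and
$$P_t:=\nabla^2h_t+h_tI=(1+t\beta')P+t\beta''\,\nabla h\otimes\nabla h+t(\beta-h\beta')I>0 .$$
So $h_t$ is the support function of a convex body in the unit ball. The boundaries $\Sigma_t$ form an expanding family because $\partial_th_t>0$. Since $h_1>0$, the point $p$ lies strictly inside $\Sigma_1$.

Fix $t>0$. Where $h_t\ge0$, formula (3.1) for $\Sigma_t$ gives $Q>0$. Where $h_t<0$, we have $h<h_t<0$ and, locally, $h_t=(1-t)h+t\delta$. At such a point,
$$P_t=(1-t)P+t\delta I\le P,\qquad \nabla h_t=(1-t)\nabla h,\qquad h_t^2<h^2 .$$
The last two relations give $G_t\le G$. Therefore
$$q(P_t^{-1};G_t)+h_t>q(P^{-1};G)+h\ge0 .\qquad∎$$

The next lemma is needed only for the equality case.

**Lemma 7.** *Let $\zeta\ne0$ be future null, and suppose $Q\ge0$ on $\Sigma$. There is an expanding family with $\Sigma_0=\Sigma$ and $Q>0$ on $\Sigma_t$ for $t>0$.*

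*Proof.* Choose upper half-space coordinates with $b=z^{-2}(|dx|^2+dz^2)$ and $V=1/z$. The compact set $Z=\{Q=0\}\subset\Sigma$ lies in $U=\{V_\nu<0\}$. Since vertical lines are geodesics, $U$ is a graph $z=z(x)$ with upward normal. Choose $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi=1$ near $Z$.

Put $\psi=\frac12(z^2+|x|^2)+C$, where $C>0$ is so large that $|\nabla\psi|^2\le\psi$ on $\operatorname{supp}\chi$. Derivatives here are Euclidean derivatives in $x$. With $G=I+dz\otimes dz$ and $W=\sqrt{1+|\nabla z|^2}$, we have
$$\gamma=\frac G{z^2},\qquad A=-\frac{\nabla^2\psi}{z^2W},\qquad qV+V_\nu=\frac{q(-\nabla^2\psi;G)-1}{zW}.$$

Replacing $z$ by $z_t=\sqrt{z^2+2t\psi}$ replaces $\psi$ by $(1+t)\psi$. On $\operatorname{supp}\chi$,
$$\partial_tG_t(v,v)\big|_{t=0}=2\frac{dz(v)}z\,d\psi(v)-2\psi\frac{dz(v)^2}{z^2}\le\frac{d\psi(v)^2}{2\psi}\le\frac12G(v,v).$$
Thus $G_t\le(1+\frac34t)G$ for small $t>0$, and
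$$q\big(-(1+t)\nabla^2\psi;G_t\big)\ge\frac{1+t}{1+\frac34t}\,q(-\nabla^2\psi;G)>1 .$$

Now displace $\Sigma$, in these coordinates, by $\chi(z_t-z)\partial_z+t(1-\chi)\nu$. For small $t$, the resulting hypersurfaces bound convex bodies and have positive normal speed. For small $t>0$ we have $Q>0$ on a fixed neighbourhood of $Z$ by the computation above, and elsewhere by continuity. Finally rescale $t$. ∎

*Proof of Theorem 2(a).* If $\zeta$ is timelike, scale it to a point $p\in\mathbb H^n$ and take the family of Lemma 6. Theorem A gives $m_\zeta\ge0$ for all fill-ins of $\Sigma_1$. So (2.4) holds, and $m_\zeta(\Omega)\ge0$.

If $\zeta$ is null, choose an interior point $p$ of $D$. By (3.1), the function $Q$ associated with $p$ is positive. Since $Q$ is linear in $\zeta$, the timelike case applies to $\zeta+\delta p$ for every $\delta>0$. Letting $\delta\to0$ gives $m_\zeta\ge0$. This conclusion also applies to the last hypersurface of the family in Lemma 7, so (2.4) holds for that family.

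In both cases, (2.4) holds for a family with $Q>0$ for $t>0$. If $m_\zeta(\Omega)=0$, then $u\equiv1$, so $H\equiv H_0$. By Theorem B, $\Omega$ is isometric to $D$. ∎

## 4. Proof of Theorem 2(b)

Put $T=H_0\gamma-A$ and $\Pi=VT+V_\nu\gamma$. Fix $\xi\in\Sigma$, and identify $T_\xi\Sigma$ isometrically with $\mathbb R^{n-1}$.

**Proposition 8.** *Let $F\in C_c^\infty(\mathbb R^{n-1})$ be nonzero, with $\sup\Delta F<H_0(\xi)$. Define*
$$J=\int\Delta F\,|\nabla F|^2,\qquad \theta_F=\frac{\int T_\xi(\nabla F,\nabla F)-\frac12J}{\int|\nabla F|^2}.$$
*For small $\varepsilon>0$ there are fill-ins $\Omega_\varepsilon$ of $\Sigma$, diffeomorphic to a ball, with*
$$\lim_{\varepsilon\to0}\varepsilon^{-(n+1)}\,\mathbf m(\Omega_\varepsilon)=\frac12\Big(\int|\nabla F|^2\Big)\big(\theta_FX(\xi)+\nu(\xi)\big).\tag{4.1}$$

*Proof.* **Step 1: construction.** In normal coordinates $x$ on $\Sigma$ at $\xi$, let $f(x)=\varepsilon^2F(x/\varepsilon)$. Let $\rho$ be the signed distance from $\Sigma$, positive outside. Let $\Sigma_\varepsilon$ be the graph $\rho=f$, and let $D_\varepsilon$ be the domain it bounds, which need not be convex.

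Identify $\Sigma_\varepsilon$ with $\Sigma$ through the graph map. We write $\gamma_\varepsilon,d\mu_\varepsilon,A_\varepsilon,H_\varepsilon,V_\varepsilon,\Pi_\varepsilon$ for the quantities of $\Sigma_\varepsilon\subset(\mathbb H^n,b)$.

For $0\le\tau\le1$, the graph of $\tau f$ has
$$\text{metric }\gamma+O(\varepsilon^2),\qquad\text{normal }\nu+O(\varepsilon),\qquad\text{second fundamental form }A-\tau\nabla^2f+O(\varepsilon).\tag{4.2}$$
Moreover,
$$k:=\gamma-\gamma_\varepsilon=-2fA-df\otimes df+O(\varepsilon^4).\tag{4.3}$$

Fix $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$, and set
$$\hat k=\chi(\rho/\varepsilon)\,k_{ij}(x)\,dx^idx^j,\qquad \hat g=b+\hat k\quad\text{on }D_\varepsilon .$$
For small $\varepsilon$, the metric $\hat g$ induces exactly $\gamma$ on the boundary. The tensor $\hat k$ is supported in a ball $\mathcal B$ of radius $O(\varepsilon)$, and $|\nabla^j\hat k|=O(\varepsilon^{2-j})$ for $j=0,1,2$.

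Hence $E=\mathrm{Scal}_{\hat g}+n(n-1)$ is uniformly bounded and supported in $\mathcal B$. The domains $D_\varepsilon$ are images of $D$ under diffeomorphisms that are bounded in $C^2$ and tend to the identity in $C^1$. So the Sobolev inequality and the Dirichlet $W^{2,r}$ estimates hold on $(D_\varepsilon,\hat g)$ with uniform constants.

Let $w$ solve (2.2) on $(D_\varepsilon,\hat g)$. By (2.3) and Hölder's inequality,
$$\|w\|_{L^{2n/(n-2)}}=O(\varepsilon^{(n+2)/2}),\qquad\int_{\mathcal B\cap D_\varepsilon}|w|=O(\varepsilon^{n+2}).\tag{4.4}$$
For fixed $r>n$, the $W^{2,r}$ estimate and interpolation give
$$\|w\|_{C^1}\le C(\|E\|_{L^r}+\|w\|_{L^2})\to0.$$

Let $\Omega_\varepsilon=(D_\varepsilon,(1+w)^{4/(n-2)}\hat g)$. By Lemma 4, its scalar curvature is at least $-n(n-1)$ and its boundary metric is $\gamma$. Its mean curvature satisfies, uniformly,
$$H=H_{\hat g}+\tfrac a2\partial_\nu w=H_0-\Delta f+o(1).\tag{4.5}$$
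This is positive for small $\varepsilon$ because $\sup\Delta F<H_0(\xi)$. So $\Omega_\varepsilon$ is a fill-in of $\Sigma$.

**Step 2: the effect of the two corrections.** Fix any $\zeta$. We claim that
$$\int V_\varepsilon H\,d\mu=\int V_\varepsilon H_\varepsilon\,d\mu_\varepsilon+\frac12\int\langle\Pi_\varepsilon,k\rangle\,d\mu_\varepsilon+O(\varepsilon^{n+2}).\tag{4.6}$$

The function $nV-\Delta_{\hat g}V$ is uniformly bounded and supported in $\mathcal B$. Green's formula, (2.2) and (4.4) therefore give
$$\begin{aligned}a\int V_\varepsilon\,\partial_\nu w\,d\mu&=\int_{D_\varepsilon}\big[VE(1+w)+aw(nV-\Delta_{\hat g}V)\big]dv_{\hat g}\\&=\int_{D_\varepsilon}VE\,dv_b+O(\varepsilon^{n+2}).\end{aligned}\tag{4.7}$$

Let $\dot S$ and $\dot H$ be the linearizations at $b$, in the direction $\hat k$, of the scalar curvature and of the mean curvature of $\Sigma_\varepsilon$. The standard formulas are
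$$\dot S=\operatorname{div}\operatorname{div}\hat k-\Delta\operatorname{tr}\hat k+(n-1)\operatorname{tr}\hat k,$$
$$2\dot H=(d\operatorname{tr}\hat k-\operatorname{div}\hat k)(\nu_\varepsilon)-\operatorname{div}_{\Sigma_\varepsilon}\big(\hat k(\nu_\varepsilon,\cdot)^{\top}\big)-\langle A_\varepsilon,k\rangle .$$
Integrating by parts and using $\nabla^2V=Vb$ gives the exact identity
$$\int_{D_\varepsilon}V\dot S\,dv_b+2\int V_\varepsilon\dot H\,d\mu_\varepsilon=\int\big(\partial_{\nu_\varepsilon}V\,\operatorname{tr}_{\gamma_\varepsilon}k-V_\varepsilon\langle A_\varepsilon,k\rangle\big)d\mu_\varepsilon.\tag{4.8}$$

We now bound the nonlinear remainders. In the interior,
$$E-\dot S=O\big(|\hat k||\nabla^2\hat k|+|\nabla\hat k|^2+|\hat k|^2\big)=O(\varepsilon^2),$$
and this is supported in a set of volume $O(\varepsilon^n)$. On the boundary, $A_\varepsilon$ is uniformly bounded, so
$$H_{\hat g}\,d\mu=\Big(H_\varepsilon+\dot H+\tfrac12H_\varepsilon\operatorname{tr}_{\gamma_\varepsilon}k+O\big(|\hat k||\nabla\hat k|+|\hat k|^2\big)\Big)d\mu_\varepsilon .$$
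This remainder is $O(\varepsilon^3)$ and is supported in a set of area $O(\varepsilon^{n-1})$. Both remainders integrate to $O(\varepsilon^{n+2})$. Combining these facts with $H=H_{\hat g}+\frac a2\partial_\nu w$, (4.7) and (4.8) proves (4.6).

**Step 3: expansion.** Write $\simeq$ for equality up to $o(\varepsilon^{n+1})$. Recall that $f=O(\varepsilon^2)$ is supported in a set of area $O(\varepsilon^{n-1})$.

The graphs of $\tau f$ move with normal speed $f(1+O(\varepsilon^2))$. By (4.2), their function $Q$ equals
$$Q-\tau\langle\Pi,\nabla^2f\rangle+\tau^2V\sigma_2(\nabla^2f)+O(\varepsilon).$$
Integrating (2.8) over $0\le\tau\le1$ gives
$$\int V_\varepsilon H_\varepsilon\,d\mu_\varepsilon-\int VH_0\,d\mu\simeq\int f\Big[2Q-\langle\Pi,\nabla^2f\rangle+\tfrac23V\sigma_2(\nabla^2f)\Big]d\mu.\tag{4.9}$$

Next, (4.2) gives $\Pi_\varepsilon=\Pi+V(\nabla^2f-\Delta f\,\gamma)+O(\varepsilon)$. From the definitions,
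$$\big\langle\Pi+V(\nabla^2f-\Delta f\,\gamma),A\big\rangle=2Q-\langle\Pi,\nabla^2f\rangle-V_\nu(H_0-\Delta f).$$
Hence, by (4.3),
$$\begin{aligned}\frac12\int\langle\Pi_\varepsilon,k\rangle\,d\mu_\varepsilon\simeq{}&-\int f\Big[2Q-\langle\Pi,\nabla^2f\rangle-V_\nu(H_0-\Delta f)\Big]d\mu-\frac12\int\Pi(\nabla f,\nabla f)\,d\mu\\&+\frac12\int V\big(\Delta f\,|\nabla f|^2-\nabla^2f(\nabla f,\nabla f)\big)d\mu.\end{aligned}\tag{4.10}$$

Finally, $V_\varepsilon-V=fV_\nu+O(f^2)$, so (4.5) gives
$$\int(V-V_\varepsilon)H\,d\mu\simeq-\int fV_\nu(H_0-\Delta f)\,d\mu.\tag{4.11}$$

By (4.6), the left sides of (4.9), (4.10) and (4.11) add up to $-m_\zeta+O(\varepsilon^{n+2})$. Therefore
$$-m_\zeta\simeq\int\Big[-\tfrac12\Pi(\nabla f,\nabla f)+\tfrac23Vf\sigma_2(\nabla^2f)+\tfrac12V\big(\Delta f\,|\nabla f|^2-\nabla^2f(\nabla f,\nabla f)\big)\Big]d\mu .$$

Rescale $x$ by $\varepsilon$ and freeze the coefficients at $\xi$. On $\mathbb R^{n-1}$ we have $2\sigma_2(\nabla^2F)=\operatorname{div}(\Delta F\,\nabla F-\nabla^2F\,\nabla F)$. Integration by parts gives
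$$\int\nabla^2F(\nabla F,\nabla F)=-\tfrac12J,\qquad\int F\sigma_2(\nabla^2F)=-\tfrac34J .$$
Consequently
$$\lim_{\varepsilon\to0}\varepsilon^{-(n+1)}m_\zeta=\frac12\int\Pi_\xi(\nabla F,\nabla F)-\frac14V(\xi)J=\frac12\Big(\int|\nabla F|^2\Big)(\theta_FV+V_\nu)(\xi).$$
The fill-ins do not depend on $\zeta$, so (4.1) follows. ∎

**Lemma 9.** *Both $\frac43q(\xi)$ and $(H_0-\lambda_{\max})(\xi)$ are limits of numbers $\theta_F$ with $F$ as in Proposition 8.*

*Proof.* Let $B$ be a positive definite symmetric matrix with $\operatorname{tr}B<H_0(\xi)$. Let $\eta:[0,\infty)\to[0,1]$ be smooth and nonincreasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\delta,\infty)$. Define
$$F(x)=-\int_{x\cdot Bx/2}^\infty\eta(s)\,ds .$$
With $\eta$ evaluated at $x\cdot Bx/2$, we have
$$\nabla F=\eta\,Bx,\qquad\Delta F=\eta\operatorname{tr}B+\eta'|Bx|^2\le\operatorname{tr}B<H_0(\xi).$$

The substitution $y=B^{1/2}x$ and rotational symmetry show that
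$$\int\eta^j\,Bx\otimes Bx=I_jB\qquad(j=2,3)$$
for some constants $I_j>0$, with $I_3/I_2\to1$ as $\delta\to0$. Since $\eta^2\eta'|Bx|^4=\frac13\nabla(\eta^3)\cdot|Bx|^2Bx$, integration by parts gives
$$J=\frac23\int\eta^3\big(\operatorname{tr}B\,|Bx|^2-B(Bx,Bx)\big)=\frac43I_3\,\sigma_2(B).$$
Hence, as $\delta\to0$,
$$\theta_F\to\frac{\langle T,B\rangle-\frac23\sigma_2(B)}{\operatorname{tr}B}.$$

For $B=sA$ with $s\uparrow1$, this tends to $(2\sigma_2-\frac23\sigma_2)/H_0=\frac43q$. If instead $B\to\frac12H_0\,e\otimes e$, where $e$ is a unit principal direction for $\lambda_{\max}$, it tends to $T(e,e)=H_0-\lambda_{\max}$. ∎

*Proof of Theorem 2(b).* Let $\xi$ be the point in the hypothesis. By Lemma 9, choose $F$ with $(\theta_FV+V_\nu)(\xi)<0$. By Proposition 8, $m_\zeta(\Omega_\varepsilon)<0$ for small $\varepsilon$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

*Proof of Theorem 1(a).* On $\Sigma$ we have $X^0\ge\cosh R_1$. In the Klein model centred at $o$, the support function satisfies $h\ge\tanh R_1$. Thus $\nu^0=h/\sqrt{1-h^2}\ge\sinh R_1$.

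The vector $Y=cX+\nu$ therefore has $Y^0\ge\sinh R_1+c\cosh R_1$ and $\langle Y,Y\rangle=1-c^2$. It follows that
$$\frac{|Y'|^2}{(Y^0)^2}\le1+\frac{1-c^2}{(\sinh R_1+c\cosh R_1)^2}=\alpha(R_1,c)^2 .$$

Let $e\in\mathbb R^n$ be a unit vector and put $\zeta=(e,\alpha)$. Since $\alpha\ge\alpha(R_1,c)\ge1$, the vector $\zeta$ is future causal and $V>0$. Hence
$$qV+V_\nu\ge cV+V_\nu=\alpha Y^0-e\cdot Y'\ge0 .$$
Outside the rigid case, Theorem 2(a) gives $\alpha m^0-e\cdot\mathbf m'>0$ for every unit vector $e$. This says that $\mathbf m_\alpha$ is future timelike. ∎

*Proof of Theorem 1(b).* By continuity, choose $R\in(R_1,R_2)$ and $\theta>c$ such that $\frac{n-2}2\coth R>c$ and $\alpha<\alpha(R,\theta)$.

The function $q(S;I)=\frac12(\operatorname{tr}S-|S|^2/\operatorname{tr}S)$ is concave on positive definite matrices. So the set $\mathcal C=\{S>0:q(S;I)>c\}$ is open and convex. For large $L$ it contains both
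$$A_0=(\coth R)\,I\qquad\text{and}\qquad A_1=\operatorname{diag}\Big(\frac\theta{n-2},\dots,\frac\theta{n-2},L\Big),$$
because $q(A_0;I)=\frac{n-2}2\coth R$ and $q(A_1;I)\to\theta$ as $L\to\infty$. Fix such an $L>\theta$.

Take normal coordinates $x$ on $\partial B_o(R)$ at a point $\xi=(e\sinh R,\cosh R)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\chi_\delta(x)=\chi(\log|x|/\log\delta)$, with $\chi_\delta(0)=1$. This function is supported in $|x|\le\delta$, and
$$|x||\nabla\chi_\delta|+|x|^2|\nabla^2\chi_\delta|=O(1/|\log\delta|).$$

Let $\Sigma$ be the normal graph over $\partial B_o(R)$ of the function $-\frac12\chi_\delta(x)\,(A_1-A_0)(x,x)$. As $\delta\to0$, it converges to the sphere in $C^1$. Its second fundamental form is $(1-\chi_\delta)A_0+\chi_\delta A_1+o(1)$, uniformly.

The segment from $A_0$ to $A_1$ is a compact subset of $\mathcal C$. So for small $\delta$, the hypersurface $\Sigma$ bounds a convex body $D$ with $q>c$ and $B_o(R_1)\subset D\subset B_o(R_2)$.

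At $\xi$ we have $A=A_1$, so $H_0-\lambda_{\max}=\theta$. Also $\nu(\xi)=(e\cosh R,\sinh R)$. For $\zeta=(e,\alpha)$ this gives
$$(\theta V+V_\nu)(\xi)=\alpha(\sinh R+\theta\cosh R)-(\cosh R+\theta\sinh R)<0 .$$
Theorem 2(b) gives a fill-in with $\alpha m^0<e\cdot\mathbf m'$. Since $m^0\ge0$ by Theorem A, the vector $\mathbf m_\alpha$ is spacelike. ∎

*Proof of Corollary 3.* If $\min q\ge1$, move $o$ into the interior of $D$ and apply Theorem 1(a) with $c=1$.

Now suppose $\theta<1$, where $\theta$ is the value of $\frac43q$ or of $H_0-\lambda_{\max}$ at some point $\xi$. The future null vector $\zeta=X(\xi)+\nu(\xi)$ has $V(\xi)=1$ and $V_\nu(\xi)=-1$. Theorem 2(b) gives a fill-in with $m_\zeta<0$, so $\mathbf m$ is neither zero nor future causal. By Theorem A it is not past causal. Hence it is spacelike.

For $n=3$ we have $H_0\ge2\sqrt{K+1}$, so $q\le\frac12\sqrt{K+1}$, with equality on round spheres. Thus $K<5/4$ implies $q<3/4$, and a round sphere with $K\ge3$ has $q\ge1$. By Gauss–Bonnet, area greater than $16\pi/5$ forces $\min K<5/4$.

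For $n\ge4$, the condition $\lambda_i\ge1$ gives $q\ge\frac{n-2}2\ge1$. Counterexamples in every dimension come from Theorem 1(b) with $c=0$ and $\alpha=1$. ∎
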